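\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\symm}{\mathfrak{S}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title[A direct proof of the skein action embedding]{A direct proof that the skein action on set partitions embeds into the skein action on matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim showed that summing over all choices of one pair from each block embeds Rhoades' skein action on singleton-free noncrossing set partitions into the skein action on noncrossing matchings. We prove this directly from the definitions. Equivariance comes from expanding a product of two binomials, and injectivity comes from choosing the longest pair in each block. The proof uses no representation theory, no quotient algebras and no crossing-resolution maps, and it works over any commutative ring.
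\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the \emph{skein action} of $\symm_n$ on the span of the noncrossing set partitions of $[n]=\{1,\dots,n\}$. Rhoades \cite{Rhoades} introduced it to explain cyclic sieving results from \cite{RSW,P}, and it was later realized by fermions \cite{KR} and by invariant polynomials \cite{PPS}. Kim \cite{Kim} found its singleton-free part inside the classical action on noncrossing matchings. We give a one-page proof of Kim's theorem.

To state it we need the two actions. Throughout, we write $j=i+1$ and $s_i=(i,j)$. A \emph{matching} of $[n]$ is a set of disjoint two-element subsets, called \emph{pairs}, which need not cover $[n]$. A matching or set partition is \emph{noncrossing} if there are no $a<b<c<d$ with $a,c$ in one of its members and $b,d$ in another. Let $NCM(n)$ be the set of noncrossing matchings, and let $NCP(n)_0$ be the set of noncrossing set partitions without singleton blocks.

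Write $s_i\star m$ for the matching $m$ with the labels $i$ and $j$ exchanged. The action on $\CC[NCM(n)]$ is given by
\begin{equation}\label{matchingrule}
s_i\cdot m=\begin{cases}
m+m' & \text{if $i$ and $j$ lie in different pairs $\{a,i\}$ and $\{b,j\}$ of $m$,}\\
-\,s_i\star m & \text{otherwise,}
\end{cases}
\end{equation}
where $m'$ has $\{i,j\}$ and $\{a,b\}$ in place of those two pairs. The first case is the \emph{Ptolemy relation}, and it occurs exactly when $s_i\star m$ has a crossing. The action on $\CC[NCP(n)_0]$ is given by
\begin{equation}\label{partitionrule}
s_i\cdot \pi=\begin{cases}
\pi+\pi_2-\pi_3-\pi_4 & \text{if $i$ and $j$ lie in different blocks $A\sqcup\{i\}$ and $B\sqcup\{j\}$,}\\
-\pi & \text{otherwise,}
\end{cases}
\end{equation}
where those two blocks are replaced by
\begin{itemize}
\item $\{i,j\}$ and $A\cup B$ in $\pi_2$,
\item $A\cup\{i,j\}$ and $B$ in $\pi_3$,
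\item $A$ and $B\cup\{i,j\}$ in $\pi_4$.
\end{itemize}
A term with a singleton block is read as $0$. Thus \eqref{partitionrule} covers all three skein relations of \cite[Figure~1]{Kim}.

\begin{theorem}[Kim]\label{main}
For $\pi\in NCP(n)_0$, let $M_\pi(n)$ be the set of matchings obtained by choosing one pair from each block of $\pi$. Then the linear map
\[
f_n:\CC[NCP(n)_0]\to\CC[NCM(n)],\qquad f_n(\pi)=\sum_{m\in M_\pi(n)}m,
\]
is injective and $\symm_n$-equivariant.
\end{theorem}

The matchings in this sum are noncrossing because $\pi$ is. For example, separating blocks and pairs by slashes,
\[
f_5(145/23)=(14/23)+(15/23)+(45/23).
\]
The middle term has the longest pairs, and we will see that it alone determines the partition.

Kim's proof passes to arbitrary matchings and set partitions. It describes the kernels of two crossing-resolution projections, introduces three algebras, and identifies one of them with $\CC[NCM(n)]$. After a five-term calculation in that algebra, it obtains injectivity from Rhoades' theorem that the partitions in $NCP(n)_0$ with a fixed number of blocks span an irreducible module.\footnote{Our descriptions and numbering of \cite{Kim} follow the arXiv version of September 2022. We have not compared it with the text of the journal version.} Of these steps we keep only a short form of the calculation, in which no crossing diagram appears. The proof quotes no outside result, and does not even use the fact that \eqref{partitionrule} defines a group action.

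The ingredients have precedents. Writing $f_n(\pi)$ as a product over blocks is Kim's idea, and Lemma~\ref{equivariant} is a noncrossing counterpart of \cite[Lemma~3.6]{Kim}. Kim and Rhoades \cite{KR} verify the skein relations for their block operators by a similar expansion. Recording a noncrossing partition by the extreme elements of its blocks is standard; it appears in \cite[Proposition~2.3]{P}, and Kim uses it for a dimension count in \cite[Section~4]{Kim}. Leading term arguments like Lemma~\ref{injective} are used for the polynomial invariants of \cite{PPS,FPPS}. Our contribution is to show that these ideas, applied to the matchings themselves, make the rest of the construction unnecessary.

Section~2 fixes notation and records two elementary facts, and Section~3 proves Theorem~\ref{main}. Section~4, which is not needed for that theorem, recovers Kim's description of the image without a dimension count.

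\section{Background}

\subsection{Matchings as monomials}
Take commuting variables $x_{ab}=x_{ba}$, one for each pair $\{a,b\}\subseteq[n]$, and identify a matching with the product of the variables of its pairs. This makes $\CC[NCM(n)]$ a subspace of an ordinary polynomial ring. By the distributive law,
\begin{equation}\label{product}
f_n(\pi)=\prod_{C\in\pi}e(C),\qquad\text{where}\qquad e(C)=\sum_{\{a,b\}\subseteq C}x_{ab}.
\end{equation}
Since $e(C)=0$ when $C$ is a singleton, this formula is also correct for the terms of \eqref{partitionrule} that are read as $0$.

\subsection{Noncrossing set partitions}
For completeness, we recall why the rules above produce only noncrossing terms. In the first case of \eqref{partitionrule}, read $[n]$ cyclically from $j$ to $i$. Since $\pi$ is noncrossing, all of $B$ precedes all of $A$, and every other block lies between two consecutive elements of $\{j\}\cup B\cup A\cup\{i\}$. Each of $\pi_2,\pi_3,\pi_4$ cuts this set into two cyclic intervals, and so is noncrossing. The same applies to $m'$ in \eqref{matchingrule}.

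For $\pi\in NCP(n)_0$, define the matching
\[
\widehat\pi=\{\{\min C,\max C\}: C\in\pi\}\in M_\pi(n).
\]

\begin{proposition}\label{recover}
The matching $\widehat\pi$ determines $\pi$.
\end{proposition}

\begin{proof}
Let $t$ lie in the block $C$. If another block $D$ has $\min D<t<\max D$, then all of $C$ lies between $\min D$ and $\max D$, or else $C$ and $D$ would cross. So $\{\min C,\max C\}$ is the shortest pair $\{a,b\}\in\widehat\pi$ with $a\le t\le b$. Two elements of $[n]$ therefore share a block exactly when they have the same shortest pair.
\end{proof}

\section{The embedding}

We first compare the two actions one generator at a time.

\begin{lemma}\label{equivariant}
For $\pi\in NCP(n)_0$ and $1\le i<n$, we have $s_i\cdot f_n(\pi)=f_n(s_i\cdot\pi)$.
\end{lemma}

\begin{proof}
If $i$ and $j$ share a block, then no matching in $M_\pi(n)$ has them in different pairs, and exchanging them permutes $M_\pi(n)$. So both sides equal $-f_n(\pi)$.

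Otherwise, let their blocks be $A\sqcup\{i\}$ and $B\sqcup\{j\}$, and let $F$ be the product of $e(C)$ over the other blocks $C$. For $t\in\{i,j\}$, put
\[
\alpha=e(A),\quad \beta=e(B),\quad
\alpha_t=\sum_{a\in A}x_{at},\quad \beta_t=\sum_{b\in B}x_{bt},\quad
\gamma=\sum_{a\in A,\,b\in B}x_{ab}.
\]
Then $f_n(\pi)=(\alpha_i+\alpha)(\beta_j+\beta)F$. The four terms of this product sort $M_\pi(n)$ according to which of $i$ and $j$ are matched. By \eqref{matchingrule}, the operator $s_i-1$ sends $m\in M_\pi(n)$ to $m'$ if both are matched, and to $-(m+s_i\star m)$ if not. Hence it acts on the four terms by
\begin{align*}
\alpha_i\beta_jF&\mapsto x_{ij}\gamma F, &
\alpha_i\beta F&\mapsto-(\alpha_i+\alpha_j)\beta F,\\
\alpha\beta_jF&\mapsto-\alpha(\beta_i+\beta_j)F, &
\alpha\beta F&\mapsto-2\alpha\beta F.
\end{align*}
Summing these, and adding and subtracting $x_{ij}(\alpha+\beta)F$, we get
\begin{align*}
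(s_i-1)\cdot f_n(\pi)
&=\big[x_{ij}(\alpha+\beta+\gamma)-(\alpha+\alpha_i+\alpha_j+x_{ij})\beta-\alpha(\beta+\beta_i+\beta_j+x_{ij})\big]F\\
&=\big[e(\{i,j\})\,e(A\cup B)-e(A\cup\{i,j\})\,e(B)-e(A)\,e(B\cup\{i,j\})\big]F\\
&=f_n(\pi_2-\pi_3-\pi_4).\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{injective}
The map $f_n$ is injective.
\end{lemma}

\begin{proof}
Define the \emph{length} of a matching by $\ell(m)=\sum_{\{a,b\}\in m}|a-b|$, so that $\widehat\rho$ is the unique longest matching in $M_\rho(n)$. Given $v=\sum_\rho c_\rho\,\rho\neq0$, choose $\pi$ with $\ell(\widehat\pi)$ maximal subject to $c_\pi\ne0$. Suppose that $c_\rho\neq0$ and $\widehat\pi\in M_\rho(n)$. Then $\ell(\widehat\pi)\ge\ell(\widehat\rho)$ forces $\widehat\pi=\widehat\rho$, so $\rho=\pi$ by Proposition~\ref{recover}. The coefficient of $\widehat\pi$ in $f_n(v)$ is therefore $c_\pi\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
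The $s_i$ generate $\symm_n$, so $f_n$ is equivariant by Lemma~\ref{equivariant}. It is injective by Lemma~\ref{injective}.
\end{proof}

\begin{remark}
Neither lemma uses division, so $\CC$ may be replaced by any commutative ring. Neither lemma uses a relation among the operators $s_i$. It follows that the operators \eqref{partitionrule} inherit the Coxeter relations from the operators \eqref{matchingrule}. The existence of Rhoades' action on $\CC[NCP(n)_0]$ is thus a consequence of the classical action on matchings.
\end{remark}

\section{The image}

Following Kim, let $Q_n$ be the quotient of the polynomial ring in the $x_{ab}$ by the relations $x_px_q=0$ for pairs $p,q$ that intersect, and
\begin{equation}\label{ptolemy}
x_{ab}x_{cd}+x_{ac}x_{bd}+x_{ad}x_{bc}=0
\end{equation}
for distinct $a,b,c,d$. This ring is called $M_n$ in \cite{Kim}. Let a permutation act on an element of $Q_n$ by relabelling and then multiplying by its sign. By \eqref{matchingrule} and \eqref{ptolemy}, the natural map $\CC[NCM(n)]\to Q_n$ is equivariant. It is in fact an isomorphism, though we do not use this. The next lemma combines \cite[Lemmas~4.1 and~4.2]{Kim}.

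\begin{lemma}\label{peel}
If $C\subseteq V\subseteq[n]$, then $e(C)\,e(V)=e(C)\,e(V\setminus C)$ in $Q_n$.
\end{lemma}

\begin{proof}
The difference is the sum of $x_px_q$ over disjoint pairs $p\subseteq C$ and $q\subseteq V$ such that $q$ meets $C$. Group the terms by the set $p\cup q$, which has three or four elements in $C$. Each group is, respectively, once or twice the left side of \eqref{ptolemy}.
\end{proof}

\begin{theorem}[{Kim \cite[Theorem~4.4]{Kim}}]
For $n\geq1$, the image $J$ of $\mathrm{im}(f_n)$ in $Q_n$ is the ideal generated by $e([n])$.
\end{theorem}

\begin{proof}
Let $\pi\in NCP(n)_0$ have blocks $C_1,\dots,C_k$. Using Lemma~\ref{peel} to remove $C_1,\dots,C_{k-1}$ from $[n]$ in turn gives $e(C_1)\cdots e(C_{k-1})\,e([n])=f_n(\pi)$ in $Q_n$. So $J$ lies in the ideal.

Conversely, the ideal is spanned by the elements $m\,e([n])=m\,e(U)$, where $m$ is any matching and $U$ is its set of unmatched points. Such an element vanishes if $|U|<2$. Otherwise it equals $\prod_{C\in\rho}e(C)$ for the singleton-free set partition $\rho=m\cup\{U\}$. Some permutation carries the blocks of $\rho$ to intervals, and so carries this element into $J$ by \eqref{product}. Since $J$ is $\symm_n$-stable by Theorem~\ref{main}, the element itself lies in $J$.
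\end{proof}

\end{document}
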